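\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\newtheorem{Dfi}{Definition}
\numberwithin{equation}{section}
\renewcommand{\theTh}{\Roman{section}.\arabic{Th}}
\renewcommand{\theProp}{\Roman{section}.\arabic{Prop}}
\renewcommand{\theCo}{\Roman{section}.\arabic{Co}}
\renewcommand{\theRm}{\Roman{section}.\arabic{Rm}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\tz}{\theta_0}
\newcommand{\p}{\partial}
\newcommand{\pz}{\partial_z}
\newcommand{\pzb}{\partial_{\bar z}}
\newcommand{\pro}{\pi_{\vec n}}
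\newcommand{\di}{D^2}
\newcommand{\bn}{\vec n}
\newcommand{\bh}{\vec h}
\newcommand{\bp}{\vec\Phi}
\newcommand{\bs}{\vec\psi}
\newcommand{\bA}{\vec A}
\newcommand{\bB}{\vec B}
\newcommand{\bC}{\vec C}
\newcommand{\bE}{\vec E}
\newcommand{\bH}{\vec H}
\newcommand{\bJ}{\vec J}
\newcommand{\bU}{\vec U}
\newcommand{\bV}{\vec V}
\newcommand{\bX}{\vec X}
\newcommand{\bY}{\vec Y}
\newcommand{\bZ}{\vec Z}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Short Proof of the Branch Point Expansion\\ for Constrained Willmore Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract:} {\it We give a short proof of Bernard's asymptotic expansion and removability criterion for constrained Willmore immersions into $\R^{m\ge3}$ at a branch point of any order, with any integrable multiplier. The equation is treated as a linear equation for the mean curvature. One blow-up argument gives the optimal growth exponent, and the expansions then follow from a lemma on the flat Laplacian. Neither the $\varepsilon$-regularity theorem, nor the conservative Willmore system, nor a three-circle inequality is needed. The remainders are estimated together with all their derivatives.}

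\section{Introduction}

\subsection{Preliminaries}

Consider an immersed surface $\bp:\Sigma\to\R^{m\ge3}$ with induced metric $g$, Gauss map $\bn$, and mean curvature vector $\bH$. Let $\bh_{ij}$ be the components of its second fundamental form in an orthonormal frame, so that $\bH=\frac12(\bh_{11}+\bh_{22})$, and let $\bh^0_{ij}:=\bh_{ij}-\delta_{ij}\bH$. Varying the Willmore energy $\int_\Sigma|\bH|^2d\text{vol}_g$ within a conformal class leads to the {\it constrained Willmore equation} \cite{BPP}
\be\label{cwe}
\Delta_\perp\bH+\sum_{i,j}\big(\bH\cdot\bh^0_{ij}\big)\,\bh^0_{ij}\;=\;-\,\frac12\,\big\langle q,\bh^0\big\rangle_g\:.
\ee
Here $\Delta_\perp$ is the Laplacian of the normal bundle, and the Lagrange multiplier $q$ is a symmetric 2-tensor with zero trace and zero divergence. Willmore surfaces correspond to $q\equiv0$.

\medskip

Isolated singularities of Willmore surfaces were first analyzed by Kuwert and Sch\"atzle \cite{KS1,KS2}, in codimension one. Rivi\`ere \cite{Ri} put the equation in divergence form in every codimension, and Bernard and Rivi\`ere \cite{BR} used this to expand the immersion at a branch point. Bernard \cite{B1} extended the expansion to (\ref{cwe}), and it is his theorem that we prove again. His argument begins with the $\varepsilon$-regularity theorem. It constructs a potential $\vec L$, two correctors, and two further potentials $S$ and $\vec R$, and gains integrability from the Jacobian structure of the system satisfied by $S$ and $\vec R$. The exponent is then improved by iteration, and the expansions are built one derivative at a time.

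For $q\equiv0$, Li and Yin \cite{LY} found a shorter route to curvature decay and point removability; see also \cite{LYZ,LQ}. They observed that a single Fourier mode of $\bH$ obstructs decay, and that this mode is controlled by the residue associated with rotations of $\R^m$. They start from pointwise curvature bounds, prove three-circle inequalities, and iterate these to make the whole second fundamental form decay.

\medskip

We borrow the observation of Li and Yin, and apply it only once, to a harmonic function on $\C\setminus\{0\}$. Our proof has three parts.
\begin{itemize}
\item[(1)] If $\bH$ grew too fast, a blow-up at a well-chosen scale would consist of the obstructing mode alone, and the rotation residue forbids this. The argument uses only the $L^2$ bound on the curvature, and it reaches the optimal exponent directly.
\item[(2)] The Gauss map needs no decay estimate of its own. After division by a power of $z$, the derivative $\pz\bp$ solves a Cauchy--Riemann equation with source controlled by $\bH$, and $\bn$ is an algebraic function of this quotient.
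\item[(3)] All derivatives are estimated before anything is expanded. The expansions of $\bH$ and $\bp$ then come from the same lemma on the Poisson equation.
\end{itemize}
Several other ingredients have known sources. The conservation law for rotations is due to Rivi\`ere \cite{Ri}; see \cite{B2} for its derivation from Noether's theorem. Comparing $\bH$ with a harmonic function by rescaling goes back to \cite{KS1}. Choosing the scale by maximizing a weighted quotient is a standard device, in the spirit of \cite{Si}. The factorization of $\pz\bp$ is classical for branch points, and it also appears in the smoothness proof of \cite{B1}.

\subsection{Main Results}

\subsubsection{Formulation of the problem}\label{setting}

We use the coordinate $z=x_1+ix_2$ on the unit disk $\di$. Throughout the paper, $\bp$ is a smooth conformal immersion of $\di\setminus\{0\}$ into $\R^m$, continuous at the origin, with
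\[
\bp(0)=\vec0\:,\qquad\int_{\di}\e^{2\la}\,dx<\infty\:,\qquad\int_{\di}|\nabla\bn|^2\,dx<\infty\:,
\]
where $\e^\la:=|\p_{x_1}\bp|=|\p_{x_2}\bp|$. Since the problem is local, we shrink the disk so that all data are smooth up to $\p\di$. With $\vec e_j:=\e^{-\la}\p_{x_j}\bp$, and $\pro$ the normal projection, we have
\[
\bn=\star(\vec e_1\wedge\vec e_2)\:,\qquad\bh_{ij}=\e^{-2\la}\pro\,\p_{x_i}\p_{x_j}\bp\:,\qquad|\nabla\bn|^2=\e^{2\la}\sum_{i,j}|\bh_{ij}|^2\:.
\]
For any such immersion, whether or not it solves an equation, there is an integer $\tz\ge1$ such that
\be\label{defu}
\la=(\tz-1)\log|z|+u\qquad\text{with}\quad u\in C^0(\di)\:;
\ee
see M\"uller and \v Sver\'ak \cite{MS}, and \cite[Theorem 3.1]{KL} for this formulation. In particular, $|\nabla\bp|\simeq|z|^{\tz-1}$ and $|\bp|\lesssim|z|^{\tz}$. As in \cite{B1}, this fact defines the quantities $\tz$ and $u$ which enter the statements. Apart from it, the proof relies only on standard linear estimates for $\Delta$ and $\pzb$ \cite{GT,St}.

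\medskip

The multiplier is encoded in the anti-holomorphic function $f:=q_{11}+iq_{12}$ on $\di\setminus\{0\}$. We assume that $f$ is integrable. Then
\[
f=a_\mu\,\bar z^{\,\mu}\big(1+\text{O}(|z|)\big)\qquad\text{with}\quad\mu\ge-1\:,\quad a_\mu\ne0\:,
\]
unless $f\equiv0$, in which case we set $\mu=\infty$. We assume that $\bp$ solves (\ref{cwe}) away from the origin, and we take the equation in its divergence form \cite{Ri,B1}:
\be\label{divform}
\dv\bX=\vec0\:,\qquad\bX:=\nabla\bH-3\,\pro\nabla\bH+\star(\nabla^\perp\bn\wedge\bH)-\e^{-2\la}q\,\nabla\bp\:.
\ee
Here $\nabla^\perp=(-\p_{x_2},\p_{x_1})$ and $(q\nabla\bp)_i=\sum_jq_{ij}\p_{x_j}\bp$. The latter field is written $M_f\nabla^\perp\bp$ in \cite{B1}. The {\it first residue} is the flux
\be\label{beta}
\vec\beta_0:=\frac1{4\pi}\int_{\p\di}\nu\cdot\bX\:,
\ee
where $\nu$ is the outward unit normal.

\subsubsection{First regularity result}

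For an integer $s$, let $\cO_s$ be the class of maps $v$, smooth on $\overline{\di}\setminus\{0\}$, such that
\[
\nabla^jv=\text{O}\big(|z|^{s-j-\epsilon}\big)\qquad\forall\:j\ge0\:,\quad\forall\:\epsilon>0\:.
\]
Equivalently, $|z|^{j-s}\nabla^jv\in\bigcap_{p<\infty}L^p(\di)$ for all $j\ge0$; see the Appendix.

\begin{Prop}\label{first}
Let $\bp$ be as in Section \ref{setting}. Then $\bH\in\cO_{1-\tz}$ and $\nabla\bn\in\cO_0$. Moreover, there is a vector $\bA=\bA^1+i\bA^2\in\C^m$ with $\bA^1\cdot\bA^2=0$ and $|\bA^1|=|\bA^2|=\e^{u(0)}/\tz$, such that
\[
z^{1-\tz}\pz\bp-\frac{\tz}2\,\bA\;\in\;\cO_1\:.
\]
\end{Prop}

\subsubsection{Asymptotic expansions}

Following \cite{B1}, we define the {\it modified residue}
\be\label{gamma}
\vec\gamma_0:=\vec\beta_0+\frac12\,\delta_{\mu,\tz-2}\,\tz\,\e^{-2u(0)}\,\Re\big(a_\mu\bA\big)\:.
\ee

\begin{Dfi}
An integer $a$ is {\rm admissible} if
\be\label{range}
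\max\{0,\tz-\mu-2\}\;\le\;a\;\le\;\tz-1
\ee
and $\bH=\text{\rm O}(|z|^{-a-\epsilon})$ for every $\epsilon>0$.
\end{Dfi}
By Proposition \ref{first}, the integer $\tz-1$ is always admissible.

\begin{Th}\label{main}
Let $\bp$ be as in Section \ref{setting}, and let $a$ be admissible. There are constant vectors $\bE_a,\bB_j\in\C^m$ such that
\be\label{expH}
\bH=\Re\big(\bE_az^{-a}\big)-\vec\gamma_0\log|z|+\vec\eta
\ee
and
\be\label{expPhi}
\bp=\Re\bigg(\bA z^{\tz}+\sum_{j=1}^{\tz-a}\bB_jz^{\tz+j}+\bC_{\tz-a}|z|^{2\tz}z^{-a}\bigg)-\bC|z|^{2\tz}\big(\log|z|^{\tz}-1\big)+\vec\xi\:,
\ee
where $\vec\eta\in\cO_{1-a}$, $\vec\xi\in\cO_{2\tz-a+1}$, and
\[
\bC_{\tz-a}:=\frac{\e^{2u(0)}}{2\tz(\tz-a)}\,\bE_a\:,\qquad\bC:=\frac{\e^{2u(0)}}{2\tz^3}\,\vec\gamma_0\:.
\]
Furthermore $|\nabla^{\tz+1-a}\bn|\lesssim|z|^{-1}$, and
\[
\nabla^{\tz+1-a}\bn\in L^{2,\infty}(\di)\:,\qquad\nabla^{\tz-a}\bn\in BMO(\di)\:.
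\]
If $\tz\ge2$, then $\nabla\bn$ is bounded.
\end{Th}

\begin{Rm}
{\rm In \cite{B1}, the integer $a$ is the largest entry of the {\it second residue}. That is, it lies in the range (\ref{range}) and is the order of the pole of a meromorphic map $\bE$ with $\bH+\vec\gamma_0\log|z|=\Re(\bE)+\text{O}(|z|^{1-a-\epsilon})$. Any such integer is admissible. Thus Theorem \ref{main} contains Theorem I.1 of \cite{B1}, where finitely many derivatives of $\vec\eta$ and $\vec\xi$ are estimated. The second residue vanishes when $a=0$.

If $a$ is the least admissible integer and exceeds the lower bound in (\ref{range}), then (\ref{expH}) shows that $\bE_a\ne\vec0$. At the lower bound, $\bE_a$ may vanish: the flat immersion $(\Re z^{\tz},\Im z^{\tz},0)$ solves (\ref{divform}) for every $f$. At that value, ``order $a$'' must therefore be read as ``order at most $a$''.}
\end{Rm}

\subsubsection{Vanishing residues}

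We also recover Theorem I.2 of \cite{B1} and its corollaries.

\begin{Th}\label{remov}
In Theorem \ref{main}, suppose that $a=0$ and $\vec\gamma_0=\vec0$.
\begin{itemize}
\item[(i)] If $\tz<\mu+2$, then $\bp$, $\bn$, and $\bH$ are smooth on $\di$.
\item[(ii)] If $\tz=\mu+2$, then $\bH\in W^{2,(2,\infty)}(\di)$, and for all $p<\infty$,
\[
\bp\in W^{4,(2,\infty)}\cap W^{\tz+2,p}(\di)\:,\qquad\bn\in W^{3,(2,\infty)}\cap W^{\tz+1,p}(\di)\:.
\]
In particular, $\bp\in C^{\tz+1,\alpha}$ and $\bn\in C^{\tz,\alpha}$ for all $\alpha<1$.
\end{itemize}
\end{Th}

Willmore immersions with vanishing residues fall under (i). We call the origin a {\it regular point} if $\tz=1$ and the equation holds distributionally on all of $\di$ in the form
\be\label{regpt}
\dv\big(\nabla\bH-3\,\pro\nabla\bH+\star(\nabla^\perp\bn\wedge\bH)\big)=\sum_{i,j}q_{ij}\bh_{ij}\:.
\ee

\begin{Co}\label{special}
\begin{itemize}
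\item[(i)] At a regular point, $\bp$ is smooth if $\mu\ge0$. It is of class $C^{2,\alpha}$ for all $\alpha<1$ if $\mu=-1$.
\item[(ii)] If $\bp$ has parallel mean curvature, then it is smooth on $\di$, for every $\tz$.
\end{itemize}
\end{Co}

\section{Proof of the Theorems}

The rules (O1)--(O5) for computing with the classes $\cO_s$, and with their finite-order versions $\cO_s^k$, are collected in the Appendix.

\subsection{Two reformulations of the equation}

Let $\kappa$ be the symmetric matrix $(\bH\cdot\bh_{ij})$, whose trace is $2|\bH|^2$. As $\bH$ is normal, the tangential part of $\nabla\bH$ is $-\kappa\nabla\bp$. The map $\star(\bn\wedge\cdot)$ annihilates normal vectors and sends $(\vec e_1,\vec e_2)$ to $(\vec e_2,-\vec e_1)$. Differentiating $\bn\wedge\bH=0$ therefore gives
\[
\star(\nabla^\perp\bn\wedge\bH)=-\star(\bn\wedge\nabla^\perp\bH)=\big(2|\bH|^2-\kappa\big)\nabla\bp\:.
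\]
Hence $\bX=-2(\nabla\bH+\bV)$ with $\bV$ as below, and (\ref{divform}) becomes
\be\label{real}
\Delta\bH+\dv\bV=\vec0\:,\qquad\bV:=\Big(2\kappa-|\bH|^2+\frac12\,\e^{-2\la}q\Big)\nabla\bp\:.
\ee
The matrix in parentheses is symmetric. Moreover $\e^\la|\bh_{ij}|\le|\nabla\bn|$ and $|f|\lesssim|z|^{-1}$. Thus
\be\label{propV}
\sum_i\bV_i\wedge\p_{x_i}\bp=0\qquad\text{and}\qquad|\bV|\lesssim|\nabla\bn|\,|\bH|+|z|^{-\tz}\:.
\ee
The blow-up argument will use no other property of $\bV$.

\medskip

For the second reformulation, set
\[
\bs:=z^{1-\tz}\pz\bp\qquad\text{and}\qquad F:=\frac12\,\bar z^{\,1-\tz}f\:.
\]
We extend the dot product bilinearly to $\C^m$, and denote complex conjugation by a star. Then
\be\label{npsi}
\bs\cdot\bs=0\:,\qquad\e^{2u}=2|\bs|^2\:,\qquad\bn=\star\,\frac{i\,\bs^*\wedge\bs}{|\bs|^2}\:.
\ee
By (\ref{defu}), the map $\bs$ takes its values in a compact subset of $\C^m\setminus\{0\}$. In particular, $\e^{2u}$ and $\bn$ are smooth functions of $\bs$.

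For a trace-free symmetric matrix $T$, one has
\[
(T\nabla\bp)_1+i(T\nabla\bp)_2=2(T_{11}+iT_{12})\,\pz\bp\:.
\]
We apply this to $q$ and to $\kappa-|\bH|^2=(\bH\cdot\bh^0_{ij})$, noting that
\[
\bH\cdot\big(\bh^0_{11}-i\bh^0_{12}\big)=2\,\e^{-2\la}\bH\cdot\pz^2\bp=2\,\e^{-2\la}z^{\tz-1}\,\bH\cdot\pz\bs\:.
\]
The result is
\be\label{defZ}
\bV_1+i\bV_2=\bZ+F\frac{\bs}{|\bs|^2}\:,\qquad\bZ:=2\,\bar z^{\,\tz-1}|\bH|^2\bs^*+4\big(\bH\cdot\pz\bs\big)^*\frac{\bs}{|\bs|^2}\:.
\ee
Now $\dv\bV=2\Re\,\pz(\bV_1+i\bV_2)$ and $\pz F=0$. So the identity $\Delta\bp=2\e^{2\la}\bH$ and the equation (\ref{real}) read, on the punctured disk,
\begin{align}
\pzb\bs&=\bar z^{\,\tz-1}|\bs|^2\bH\:,\label{eqpsi}\\
\Delta\bH&=-\,2\,\Re\Big(\pz\bZ+F\,\pz\big(|\bs|^{-2}\bs\,\big)\Big)\:.\label{eqH}
\end{align}

\subsection{From critical to subcritical}

Let $\Omega:=\{\frac12<|z|<1\}$. For $0<r\le1$, we rescale by
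\[
\bp_r(z):=r^{-\tz}\bp(rz)\:,\qquad\bH_r(z):=r^{\tz}\bH(rz)\:,\qquad\bV_r(z):=r^{\tz+1}\bV(rz)\:.
\]
Finite energy implies that $\bH_r\to\vec0$ in $L^2(\Omega)$ as $r\to0$. The main point is to obtain a rate.

\begin{Lm}\label{decay}
For all $p\in(2,\infty)$ and $\alpha\in(0,1)$, we have
\[
N(r):=\Vert\bH_r\Vert_{L^p(\Omega)}\;\lesssim\;r^\alpha\:.
\]
\end{Lm}
\textbf{Proof.} Put $b_r(z):=r|\nabla\bn|(rz)$. On each compact set $K\subset\C\setminus\{0\}$, for small $r$ and with constants independent of $r$, (\ref{defu}), (\ref{real}), and (\ref{propV}) give
\be\label{resc}
\Delta\bH_r+\dv\bV_r=\vec0\:,\qquad|\bV_r|\lesssim b_r|\bH_r|+r\:,\qquad|\bH_r|\lesssim b_r\:.
\ee
Since $\nabla\bn\in L^2$, we have $\Vert b_r\Vert_{L^2(K)}\to0$ as $r\to0$. Consequently,
\be\label{small}
\Vert\bH_r\Vert_{L^2(K)}+\Vert\bV_r\Vert_{L^1(K)}\longrightarrow0\:.
\ee
Let $\Gamma:=\frac1{2\pi}\log|z|$, and define $\sigma\in(1,2)$ by $\frac1\sigma=\frac1p+\frac12$. By the Hardy--Littlewood--Sobolev inequality, convolution with $\nabla\Gamma$ maps $L^\sigma(\C)$ boundedly into $L^p(\C)$. Below, the subscript ``loc'' refers to $\C\setminus\{0\}$.

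\medskip\noindent
{\it Step 1: $\bH_r\to\vec0$ in $L^p_{loc}$.} Let $\zeta$ be a smooth cut-off function supported in $K$. By (\ref{resc}),
\[
\Delta(\zeta\bH_r)=\dv\big(2\bH_r\nabla\zeta-\zeta\bV_r\big)+\nabla\zeta\cdot\bV_r-\bH_r\Delta\zeta\:.
\]
We convolve with $\Gamma$, which is $p$-integrable on bounded sets. H\"older's inequality and (\ref{resc})--(\ref{small}) then give
\begin{align*}
\Vert\zeta\bH_r\Vert_{L^p}&\lesssim\Vert\zeta\bV_r\Vert_{L^\sigma}+\Vert\bH_r\Vert_{L^2(K)}+\Vert\bV_r\Vert_{L^1(K)}\\
&\lesssim\Vert b_r\Vert_{L^2(K)}\Vert\zeta\bH_r\Vert_{L^p}+\text{o}(1)\:.
\end{align*}
The left-hand side is finite because $\zeta\bH_r$ is smooth. For small $r$ it absorbs the first term on the right, and the claim follows.

\medskip\noindent
{\it Step 2: the rotation residue vanishes.} Consider the field
\[
\bJ:=(\nabla\bH+\bV)\wedge\bp-\bH\wedge\nabla\bp\:.
\]
It is divergence-free on the punctured disk, by (\ref{real}), (\ref{propV}), and $\bH\wedge\Delta\bp=0$. Its flux $\vec\tau$ through a circle centered at the origin is thus independent of the radius. The field $\bJ_r(z):=r\bJ(rz)$ has the same flux, and it is given by the same formula in terms of $\bp_r$, $\bH_r$, $\bV_r$.

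Fix a radial function $\chi\in C_c^\infty(\di)$ equal to $1$ near $\{|z|\le\frac12\}$. One integration by parts yields
\be\label{flux}
\vec\tau=-\int_\Omega\nabla\chi\cdot\bJ_r=\int_\Omega\bH_r\wedge\big(\bp_r\Delta\chi+2\nabla\chi\cdot\nabla\bp_r\big)-\big(\nabla\chi\cdot\bV_r\big)\wedge\bp_r\:.
\ee
The maps $\bp_r$ are bounded in $C^1(\overline\Omega)$. Letting $r\to0$ and using (\ref{small}), we find $\vec\tau=0$. Hence the last integral in (\ref{flux}) vanishes for {\it every} $r$.

\medskip\noindent
{\it Step 3: blow-up.} Suppose that $r^{-\alpha}N(r)$ is unbounded. The function $N$ is continuous on $(0,1]$, and it tends to $0$ at $0$ by Step 1. So for each integer $k\ge1$, the maximum
\[
M_k:=\max_{0<r\le1}\frac{N(r)}{(r+1/k)^\alpha}
\]
is attained at some $r_k$, and $M_k\to\infty$. As $N$ is bounded and $r_k\le r_k^\alpha\le N(r_k)/M_k$, we have
\be\label{rk}
r_k\to0\qquad\text{and}\qquad r_k/N(r_k)\to0\:.
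\ee
Set $\bU_k:=\bH_{r_k}/N(r_k)$ and $\bY_k:=\bV_{r_k}/N(r_k)$. Then $\Vert\bU_k\Vert_{L^p(\Omega)}=1$, and maximality gives, for $0<t\le1/r_k$,
\be\label{growth}
t^{\tz}\Vert\bU_k(t\,\cdot)\Vert_{L^p(\Omega)}=\frac{N(tr_k)}{N(r_k)}\le\Big(\frac{tr_k+1/k}{r_k+1/k}\Big)^{\!\alpha}\le\max\{1,t^\alpha\}\:.
\ee
Thus $\bU_k$ is bounded in $L^p_{loc}$. By (\ref{resc}) and (\ref{rk}), $\bY_k\to0$ in $L^\sigma_{loc}$.

Inside any compact annulus $K$, the function $\bU_k+\nabla\Gamma*(\mathbf 1_K\bY_k)$ is harmonic and bounded in $L^p$, and its second summand tends to zero in $L^p$. A subsequence of $\bU_k$ therefore converges strongly in $L^p_{loc}$ to a harmonic map $\bU$ on $\C\setminus\{0\}$. This map satisfies $\Vert\bU\Vert_{L^p(\Omega)}=1$, and it obeys the bound (\ref{growth}) for all $t>0$.

In polar coordinates $(\rho,\varphi)$, the Fourier coefficients of $\bU$ are combinations of integer powers of $\rho$ and of $\log\rho$. Letting $t\to0$ in (\ref{growth}) excludes the exponents below $-\tz$. Letting $t\to\infty$ excludes the logarithm and the exponents above $\alpha-\tz$. Since $\alpha<1$, only one exponent is left:
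\[
\bU=\rho^{-\tz}\big(\vec w_1\cos\tz\varphi+\vec w_2\sin\tz\varphi\big)\:,\qquad(\vec w_1,\vec w_2)\ne(\vec0,\vec0)\:.
\]

\noindent
{\it Step 4: the remaining mode is excluded.} By (\ref{defu}), we have $|\bp_r|\lesssim|z|^{\tz}$ and $|\nabla\bp_r|\simeq|z|^{\tz-1}$, uniformly in $r$. Also $|\Delta\bp_r|\lesssim|z|^{2\tz-2}|\bH_r|$, which tends to $0$ in $L^p_{loc}$. By the interior $W^{2,p}$ estimate, a further subsequence of $\bp_{r_k}$ converges in $C^1_{loc}$ to a harmonic conformal immersion $\bp_\infty$ of $\C\setminus\{0\}$ with $|\bp_\infty|\lesssim|z|^{\tz}$. Necessarily
\[
\bp_\infty=\rho^{\tz}\big(\vec v_1\cos\tz\varphi+\vec v_2\sin\tz\varphi\big)\:,
\]
where $\vec v_1$ and $\vec v_2$ are non-zero, orthogonal, and span every tangent plane of $\bp_\infty$. The relation $\bU_k\cdot\nabla\bp_{r_k}=0$ passes to the limit, so $\vec w_i\cdot\vec v_j=0$ for all $i,j$.

Now take $r=r_k$ in (\ref{flux}), divide by $N(r_k)$, and let $k\to\infty$. The term containing $\bY_k$ disappears, and we find that the divergence-free field $\nabla\bU\wedge\bp_\infty-\bU\wedge\nabla\bp_\infty$ has zero flux. On the unit circle, this says
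\[
0=-\,2\tz\int_0^{2\pi}\bU\wedge\bp_\infty\,d\varphi=-\,2\pi\tz\big(\vec w_1\wedge\vec v_1+\vec w_2\wedge\vec v_2\big)\:.
\]
Contracting with $\vec v_1$ and with $\vec v_2$ gives $\vec w_1=\vec w_2=\vec0$, a contradiction.\fin

\noindent
\textbf{Proof of Proposition \ref{first}.} By Lemma \ref{decay} and (O1), $|z|^{\tz-1}\bH$ lies in $L^p(\di)$ for all $p<\infty$. As $\bs$ is bounded, (\ref{eqpsi}) holds across the origin by (O5), and the Calder\'on--Zygmund estimate gives $\nabla\bs\in L^p(\di)$ for all $p<\infty$. This is the case $k=0$ of the assertion
\be\label{induc}
\bH\in\cO^k_{1-\tz}\qquad\text{and}\qquad\nabla\bs\in\cO^k_0\:.
\ee
Assume (\ref{induc}) for some $k$. Smooth functions of $\bs$ then lie in $\cO_0^{k+1}$. Since $\mu\ge-1$, we have $F\in\cO_{-\tz}$, and so (\ref{defZ}) shows that $\bV\in\cO^k_{-\tz}$. By (\ref{real}) and (O3), $\bH\in\cO^{k+1}_{1-\tz}$. Next, (\ref{eqpsi}) gives $\pzb\nabla\bs\in\cO^k_{-1}$, whence $\nabla\bs\in\cO_0^{k+1}$ by (O3) again. Thus (\ref{induc}) holds for all $k$.

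By (O4), $\bs$ is continuous at the origin and $\bs-\bs(0)\in\cO_1$. We set $\bA:=2\bs(0)/\tz$. The remaining claims follow from (\ref{npsi}).\fin

For later use, we record that
\be\label{smoothfn}
\bp\in\cO_{\tz}\:,\qquad G(\bs)-G\big(\bs(0)\big)\in\cO_1\quad\text{for all $G$ smooth on $\C^m\setminus\{0\}$}\:.
\ee
Both follow from Proposition \ref{first}, (O2), and (O4).

\subsection{Main results}

\subsubsection{The expansions: proof of Theorem \ref{main}}

\paragraph{The mean curvature.} Suppose that $\bH\in\cO_{-b}$ for some integer $b$ with $a\le b\le\tz-1$. By Proposition \ref{first}, this is true for $b=\tz-1$. Since $\bar z^{\,\tz-1}\bH$ and $\nabla\bs$ belong to $\cO_0$, we have $\bZ\in\cO_{-b}$. Since $b\ge\tz-\mu-2$, we have $F\in\cO_{-b-1}$. Hence (\ref{eqH}) gives $\Delta\bH\in\cO_{-b-1}$, and Lemma \ref{poisson} yields
\be\label{stepb}
\bH-\Re\big(\bE_bz^{-b}\big)-\vec c\,\log|z|\;\in\;\cO_{1-b}\:,
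\ee
with $\vec c=\vec0$ unless $b=0$. If $b>a$, the admissibility of $a$ forces $\bE_b=\vec0$, so that $\bH\in\cO_{-(b-1)}$. By descending induction, $\bH\in\cO_{-a}$, and (\ref{stepb}) holds with $b=a$.

When $a\ge1$, this is (\ref{expH}), because $\log|z|\in\cO_0\subset\cO_{1-a}$. When $a=0$, we must identify $\vec c$. In that case $\bZ\in\cO_0$ and $\mu\ge\tz-2$. As $|\bs(0)|^{-2}\bs(0)=\tz\e^{-2u(0)}\bA$, we obtain from (\ref{defZ}) and (\ref{smoothfn}) that
\[
\bV_1+i\bV_2-\vec K/\bar z\;\in\;\cO_0\:,\qquad\vec K:=\frac12\,\delta_{\mu,\tz-2}\,\tz\,\e^{-2u(0)}a_\mu\bA\:.
\]
The flux of $\nabla\bH+\bV=-\frac12\bX$ through the circle $\{|z|=r\}$ therefore tends to $2\pi(\vec c+\Re\vec K)$ as $r\to0$. By (\ref{beta}), it equals $-2\pi\vec\beta_0$ for all $r$. Thus $\vec c=-\vec\gamma_0$, which proves (\ref{expH}).

\paragraph{The immersion.} Let
\[
\bp_*:=\Re\big(\bC_{\tz-a}|z|^{2\tz}z^{-a}\big)-\bC|z|^{2\tz}\big(\log|z|^{\tz}-1\big)\;\in\;\cO_{\tz+1}\:.
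\]
A direct computation gives
\begin{align*}
\Delta\big(|z|^{2\tz}z^{-a}\big)&=4\tz(\tz-a)\,|z|^{2\tz-2}z^{-a}\:,\\
\Delta\big(|z|^{2\tz}(\log|z|^{\tz}-1)\big)&=4\tz^3\,|z|^{2\tz-2}\log|z|\:.
\end{align*}
From $\Delta\bp=2\e^{2u}|z|^{2\tz-2}\bH$, (\ref{expH}), and (\ref{smoothfn}), it follows that
\[
\Delta(\bp-\bp_*)=2|z|^{2\tz-2}\Big(\big(\e^{2u}-\e^{2u(0)}\big)\bH+\e^{2u(0)}\vec\eta\Big)\;\in\;\cO_{2\tz-a-1}\:.
\]
Lemma \ref{poisson}, with $t=\tz$ and $s=2\tz-a+1$, now gives (\ref{expPhi}). The coefficient of $z^{\tz}$ is $\bA$ because $\bs(0)=\tz\bA/2$.

\paragraph{The Gauss map.} Let $k:=\tz-a\ge1$. Applying $z^{1-\tz}\pz$ to (\ref{expPhi}), we find
\be\label{exppsi}
\bs-\vec P-\frac k2\,\bC_k\,z^{-a}\bar z^{\,\tz}+\tz^2\,\bC\,\bar z^{\,\tz}\log|z|\;\in\;\cO_{k+1}\:,
\ee
where $\vec P$ is a polynomial in $z$ and $\bar z$. The function $z^{-a}\bar z^{\,\tz}$ is homogeneous of degree $k$. If $a\ge1$, the logarithmic term lies in $\cO_{k+1}$. If $a=0$, its derivatives of order $k+1$ are homogeneous of degree $-1$, since at least one derivative must fall on the logarithm. Hence
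\[
|\nabla^j\bs|\lesssim1\quad(j<k)\:,\qquad|\nabla^k\bs|\lesssim1+\delta_{a,0}\big|\log|z|\big|\:,\qquad|\nabla^{k+1}\bs|\lesssim|z|^{-1}\:.
\]
By (\ref{npsi}) and the chain rule, $\bn$ obeys the same bounds. By (O5), these derivatives are also the distributional ones, so $\nabla^{k+1}\bn\in L^{2,\infty}$. The Poincar\'e inequality bounds the mean oscillation of $\nabla^k\bn$ on a disk $B$ of radius $\rho$ by a multiple of $\rho^{-1}\int_B|z|^{-1}\lesssim1$. Thus $\nabla^k\bn\in BMO$. Finally, if $\tz\ge2$, then $k\ge2$ or $a\ge1$, and in both cases $\nabla\bn$ is bounded.\fin

\subsubsection{When both residues vanish: proof of Theorem \ref{remov}}

Let $a=0$ and $\vec\gamma_0=\vec0$. By (\ref{expH}), $\bH$ is a constant plus an element of $\cO_1$. By (\ref{exppsi}), $\bs$ is a polynomial plus an element of $\cO_{\tz+1}$. Using (O5), (\ref{npsi}), and $\pz\bp=z^{\tz-1}\bs$, we obtain for all $p<\infty$
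\be\label{start}
\bH\in W^{1,p}\:,\qquad\bs,\,\bn\in W^{\tz+1,p}\:,\qquad\bp\in W^{\tz+2,p}\:.
\ee
In particular, $\bZ\in W^{1,p}$ and $\nabla\bs$ is bounded. Since $|F|\lesssim|z|^{-1}$, the right-hand side of (\ref{eqH}) lies in $L^{2,\infty}$. As $\nabla\bH\in L^2$, (O5) shows that (\ref{eqH}), like (\ref{eqpsi}), holds on the whole disk.

\paragraph{Case $\tz<\mu+2$.} Here $F$ is smooth on $\di$. Suppose that $\bH\in W^{k,p}$ and $\bs\in W^{k+1,p}$ for all $p<\infty$, as is true for $k=1$. Then $\bZ\in W^{k,p}$, so (\ref{eqH}) gives $\bH\in W^{k+1,p}$. In turn, (\ref{eqpsi}) gives $\bs\in W^{k+2,p}$. By induction, $\bH$ and $\bs$ are smooth, and so are $\bn$ and $\bp$.

\paragraph{Case $\tz=\mu+2$.} The Calder\'on--Zygmund estimates hold in $L^{2,\infty}$ by interpolation. Applied to (\ref{eqH}), they give $\bH\in W^{2,(2,\infty)}$. Applied next to (\ref{eqpsi}), they give $\bs\in W^{3,(2,\infty)}$. Hence $\bn\in W^{3,(2,\infty)}$ and $\bp\in W^{4,(2,\infty)}$. The other claims follow from (\ref{start}).\fin

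\subsection{Special cases: proof of Corollary \ref{special}}

(i) When $\tz=1$, the integer $a=0$ is admissible. By (\ref{real}) and (\ref{expH}), the field under the divergence in (\ref{regpt}) is $2\vec\gamma_0\nabla\log|z|$ plus an element of $\cO_0$. By (O5), its distributional divergence is $4\pi\vec\gamma_0\delta_0$ plus an integrable function. The right-hand side of (\ref{regpt}) is $\text{O}(|z|^{-1-\epsilon})$, hence integrable. So $\vec\gamma_0=\vec0$, and Theorem \ref{remov} applies.

\medskip\noindent
(ii) If $\pro\nabla\bH=0$, then $|\bH|$ is constant. The tensor $q_{ij}:=-2\e^{2\la}\bH\cdot\bh^0_{ij}$ is divergence-free by the Codazzi equation, and with this multiplier $\nabla\bH+\bV=0$. The anti-holomorphic function $F$ satisfies $|F|\lesssim|\nabla\bn|\in L^2$, so it extends across the origin. This means that $\mu\ge\tz-1$. Since $\bH$ is bounded, $a=0$ is admissible, and (\ref{expH}) forces $\vec\gamma_0=\vec0$. Theorem \ref{remov}(i) applies.\fin

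\appendix
\section{Appendix}

\subsection{Weighted classes}

For integers $s$ and $k\ge0$, let $\cO^k_s$ be the class of maps $v$, smooth on $\overline{\di}\setminus\{0\}$, with
\[
|z|^{j-s}\nabla^jv\in\bigcap_{p<\infty}L^p(\di)\qquad\text{for}\quad0\le j\le k\:.
\]
\begin{itemize}
\item[(O1)] {\it Scaling.} A map $v$ lies in $\cO^k_s$ if and only if
\[
\Vert v(r\,\cdot)\Vert_{W^{k,p}(\Omega)}=\text{O}(r^{s-\epsilon})\qquad\forall\:p<\infty\:,\quad\forall\:\epsilon>0\:.
\]
Indeed, a change of variables bounds this norm by $\text{O}(r^{s-2/p})$, and H\"older's inequality allows us to replace $p$ in the exponent by any larger number. For the converse, take $\epsilon<2/p$ and sum over dyadic annuli. The Sobolev embedding on $\Omega$ then shows that $\cO_s=\bigcap_k\cO_s^k$.

\item[(O2)] {\it Products and compositions.} The Leibniz rule gives $\cO^k_s\cdot\cO^k_t\subset\cO^k_{s+t}$. Clearly $\nabla\cO^{k+1}_s\subset\cO^k_{s-1}$ and $\cO^k_{s+1}\subset\cO^k_s$. Suppose that $v$ is bounded, that $\nabla v\in\cO_0^k$, and that $G$ is smooth near the closure of the range of $v$. The chain rule then gives $\nabla(G(v))\in\cO_0^k$, and hence $G(v)\in\cO_0^{k+1}$.

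\item[(O3)] {\it Elliptic estimates.} Let $v\in\cO^0_s$ and $Y\in\cO^k_{s-1}$. If $\Delta v=\dv Y$, or if $\pzb v=Y$, on the punctured disk, then $v\in\cO_s^{k+1}$. This follows from (O1) and the interior estimate
\[
\Vert v(r\,\cdot)\Vert_{W^{k+1,p}(\Omega)}\lesssim\Vert v(r\,\cdot)\Vert_{L^p(\Omega')}+r\,\Vert Y(r\,\cdot)\Vert_{W^{k,p}(\Omega')}\:,
\]
where $\Omega':=\{\frac14<|z|<2\}$, $r\le\frac12$, and $1<p<\infty$.

\item[(O4)] {\it Integration.} Let $\nabla v\in\cO_{s-1}$. If $s\le0$, integrating along rays from $\p\di$ shows that $v\in\cO_s$. If $s\ge1$, integrating along rays and circles shows that $v$ has a limit at the origin, and that $v-v(0)\in\cO_s$.

\item[(O5)] {\it Crossing the origin.} Let $Y\in L^2(\di)$ be smooth away from the origin, with integrable pointwise divergence. Then this is also its distributional divergence on $\di$. Indeed, cutting off a test function on $\{|z|<\rho\}$ produces an error $\text{O}(\Vert Y\Vert_{L^2(\{|z|<\rho\})})$, which tends to zero with $\rho$. The same applies to $\p_{x_j}$ and to $\pzb$. In particular, $\cO_s\subset W^{s,p}(\di)$ for all $s\ge0$ and $p<\infty$.
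\end{itemize}

\subsection{The Poisson equation}

The following lemma is of a classical type; compare \cite{HW} and the appendix of \cite{BR}. For vector-valued maps, it is applied to each component.

\begin{Lm}\label{poisson}
Let $t<s$ be integers, and let $v\in\cO_t$ be real-valued, with $\Delta v\in\cO_{s-2}$. There are constants $c_k\in\C$ and $c\in\R$, with $c=0$ unless $t\le0<s$, such that
\[
v-\Re\sum_{k=t}^{s-1}c_kz^k-c\log|z|\;\in\;\cO_s\:.
\]
\end{Lm}
\textbf{Proof.} The function $\frac14z^{2-s}\Delta v$, extended by zero outside $\di$, lies in $L^p$ for all $p<\infty$. Its convolution $w$ with $1/(\pi z)$ is thus H\"older continuous with every exponent less than $1$, and $\pzb w=\frac14z^{2-s}\Delta v$ on $\di$. Therefore
\[
\pz v-z^{s-2}\big(w-w(0)\big)
\]
is holomorphic on the punctured disk, and it is $\text{O}(|z|^{t-1-\epsilon})$. From its Laurent series we obtain
\[
\pz v=\sum_{k=t}^{s-1}d_kz^{k-1}+R\:,\qquad R=\text{O}\big(|z|^{s-1-\epsilon}\big)\quad\forall\:\epsilon>0\:.
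\]
Since $\pzb R=\frac14\Delta v\in\cO_{s-2}$, (O3) gives $R\in\cO_{s-1}$.

If $t\le0<s$, we let $r\to0$ in the identity
\[
0=\oint_{|z|=r}dv=2\,\Re\oint_{|z|=r}\pz v\,dz
\]
and find that $d_0$ is real. We set $c:=2d_0$ in this case, and $c:=0$ otherwise. For $k\ne0$, we set $c_k:=2d_k/k$. The real function $v-\Re\sum_{k\ne0}c_kz^k-c\log|z|$ has $z$-derivative $R$, so its gradient lies in $\cO_{s-1}$. By (O4), it differs from an element of $\cO_s$ by a constant. If $t\le0<s$, we call this constant $c_0$. If $t\ge1$, it is zero, because all the other terms vanish at the origin. If $s\le0$, it belongs to $\cO_s$.\fin

\end{document}
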